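\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Cppo}{\mathbf{Cppo}}
\newcommand{\KT}{\mathcal{K}\ell(T)}
\newcommand{\oF}{\overline{F}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\below}{\sqsubseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Finality in a Kleisli Category via Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, trace semantics, monad, Kleisli category, fixed point}

\begin{abstract}
Coalgebraic trace semantics rests on a theorem of Hasuo, Jacobs and
Sokolova: in a suitably ordered Kleisli category, the initial algebra from
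$\Sets$ becomes a final coalgebra. The original proof goes through the
limit-colimit coincidence. The shorter proofs known to us assume either a
locally continuous functor or joins of all directed sets. We prove the
theorem under its original hypotheses by two inductions on the natural
numbers, each with a one-line step. They show that the join of the finite
approximations to the trace map lies above every post-fixed point of the
trace equation. Existence and uniqueness of the trace map both follow.
\end{abstract}

\maketitle

\section{Introduction}

A branching system can be modeled as a function $c\colon X\to TFX$, where a
monad $T$ describes the branching and a functor $F$ describes a single
transition. Such a function is a coalgebra in the Kleisli category $\KT$.
Hasuo, Jacobs and Sokolova~\cite[Theorem~3.3]{HJS} showed that, given a
suitable order on $\KT$, the initial $F$-algebra carries the final such
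coalgebra. The unique morphism into it is the trace semantics of $c$.

In this paper we give an elementary proof of their theorem, with no added
hypothesis.

\subsection{Truncating traces}\label{sub:example}
The idea can be seen in labeled transition systems with termination, where
$T=\pow$ and $FX=\{\checkmark\}+\Sigma\times X$. A trace map is a function
$f\colon X\to\pow(\Sigma^{*})$ that solves the equation $f=\Phi(f)$, where
\[
 \Phi(f)(x)=\{\langle\rangle\mid x\to\checkmark\}\;\cup\;
 \{\ell w\mid x\xrightarrow{\ell}y \text{ and } w\in f(y)\text{ for some }y\}.
\]
Iterating $\Phi$ from the empty languages gives maps $t_{n}$ that list the
accepted words of length less than $n$. Let $t$ be their union, and let
$p_{n}$ be the truncation that discards all words of length at least $n$.
We observe two things.
\begin{itemize}
 \item Every word survives some truncation.
 \item If $f\subseteq\Phi(f)$, then the $n$-th truncation of $f$ is
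       contained in $t_{n}$.
\end{itemize}
Hence $f\subseteq\Phi(f)$ implies $f\subseteq t$. This clearly bounds every
solution from above. It also shows that $t$ \emph{is} a solution: by
monotonicity $t\subseteq\Phi(t)\subseteq\Phi(\Phi(t))$, and the implication
applied to $f=\Phi(t)$ gives $\Phi(t)\subseteq t$. We did not need to know
that $\Phi$ preserves unions of chains.

\subsection{Our contributions}
We show that this argument works unchanged for every $T$ and $F$ covered
by the theorem. The two observations become Lemmas~\ref{lem:exhaust}
and~\ref{lem:greatest}.

The difficulty in the theorem is that only $\omega$-chains are assumed to
have joins, while $\Phi$ is only monotone. Such a map need not have a fixed
point. The original proof meets this difficulty with embedding-projection
pairs, the final sequence and the limit-colimit coincidence~\cite{SP}. The
shorter arguments avoid it by assuming more: continuity of the
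functor~\cite{Freyd}, or directed joins, so that Pataraia's fixed point
theorem applies~\cite{AMM,FMU}. Our proof uses none of these tools or
assumptions. It does not even need to lift the initial algebra to $\KT$.

\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes the definitions. Section~\ref{sec:main}
contains the proof, followed by a comparison with earlier work and an
account of the ideas that we borrow from it.

\section{Kleisli categories, liftings and order}\label{sec:setting}

\subsection{Kleisli categories and liftings}
Let $(T,\eta,\mu)$ be a monad on $\Sets$. An arrow $X\to Y$ of $\KT$ is a
function $X\to TY$. We write $\cdot$ for composition of functions and
$\circ$ for composition in $\KT$, so that $g\circ f=\mu\cdot Tg\cdot f$ and
$\id_{X}=\eta_{X}$. The functor $J\colon\Sets\to\KT$ is the identity on
objects and sends $h$ to $\eta\cdot h$. By naturality of $\eta$ and a unit
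law,
\begin{equation}\label{eq:pure}
 g\circ Jh=g\cdot h .
\end{equation}
A \emph{lifting} of $F\colon\Sets\to\Sets$ is a functor
$\oF\colon\KT\to\KT$ with $\oF J=JF$. Giving a lifting amounts to giving a
distributive law $FT\Rightarrow TF$~\cite{Mulry}; we work with the lifting
only. A morphism between coalgebras $c\colon X\to\oF X$ and
$d\colon Y\to\oF Y$ is an arrow $f\colon X\to Y$ of $\KT$ with
$d\circ f=\oF f\circ c$.

\subsection{Order-enrichment}
The category $\KT$ is \emph{$\Cppo$-enriched} if each homset has a partial
order $\below$ with a least element $\bot$ and joins of increasing
$\omega$-chains, and composition preserves these joins in each argument. In
particular composition is monotone. Composition is \emph{left-strict} if
$\bot\circ f=\bot$ for all $f$. A lifting is \emph{locally monotone} if
$f\below g$ implies $\oF f\below\oF g$, and \emph{locally continuous} if it
also preserves joins of $\omega$-chains of arrows.

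\subsection{The initial sequence}\label{sub:initial}
Suppose that $F$ preserves $\omega$-colimits. Let
$(\alpha_{n}\colon F^{n}0\to A)_{n<\omega}$ be the colimit of the initial
sequence $0\to F0\to F^{2}0\to\cdots$, where $0$ is the empty set. Both
$(F\alpha_{n})_{n}$ and $(\alpha_{n+1})_{n}$ are colimits of this sequence
with its first term removed. So there is a unique bijection
$\alpha\colon FA\to A$ with
\begin{equation}\label{eq:alpha}
 \alpha_{n+1}=\alpha\cdot F\alpha_{n}\qquad\text{for all }n .
\end{equation}
This is the standard construction of the initial $F$-algebra~\cite{Adamek}.
We use only the invertibility of $\alpha$, equation~\eqref{eq:alpha}, and
the fact that the $\alpha_{n}$, being a colimit cocone, are jointly
surjective.

\section{The final coalgebra via truncation}\label{sec:main}

\subsection{The theorem and its proof}

\begin{thm}[Hasuo, Jacobs and Sokolova]\label{thm:main}
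Let $T$ be a monad and $F$ an endofunctor on $\Sets$ such that
\begin{enumerate}
 \item $\KT$ is $\Cppo$-enriched, with left-strict composition;
 \item $F$ has a locally monotone lifting $\oF$ to $\KT$;
 \item $F$ preserves $\omega$-colimits.
\end{enumerate}
If $\alpha\colon FA\to A$ is the initial $F$-algebra, then
$J(\alpha^{-1})\colon A\to\oF A$ is a final $\oF$-coalgebra.
\end{thm}

We give the argument first, and then the two lemmas that supply its key
implication~\eqref{eq:key}.

\begin{proof}
Put $a=J\alpha$, so that $a^{-1}=J(\alpha^{-1})$, and fix a coalgebra
$c\colon X\to\oF X$. The morphisms $f$ from $c$ to $a^{-1}$ are exactly the
fixed points of the monotone map $\Phi$ on $\KT(X,A)$ given by
\[
 \Phi(f)=a\circ\oF f\circ c
 \qquad\qquad
 \vcenter{\xymatrix@C+2em@R=1.4em{
  \oF X\ar[r]^{\oF f} & \oF A\ar[d]^{a}_{\cong}\\
  X\ar[u]^{c}\ar[r]_{\Phi(f)} & A
 }}
\]
The arrows $t_{n}=\Phi^{n}(\bot)$ form an increasing chain; let $t$ be its
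join. Lemma~\ref{lem:greatest} below states that, for every
$f\colon X\to A$,
\begin{equation}\label{eq:key}
 f\below\Phi(f)\quad\Longrightarrow\quad f\below t .
\end{equation}

\emph{Existence.} For all $n$ we have
$t_{n}\below t_{n+1}=\Phi(t_{n})\below\Phi(t)$, so $t\below\Phi(t)$.
Applying $\Phi$ gives $\Phi(t)\below\Phi(\Phi(t))$, so $\Phi(t)\below t$
by~\eqref{eq:key}. Thus $\Phi(t)=t$.

\emph{Uniqueness.} Let $f=\Phi(f)$. Then $f\below t$ by~\eqref{eq:key}.
Also $t_{n}=\Phi^{n}(\bot)\below\Phi^{n}(f)=f$ for all $n$, so $t\below f$.
\end{proof}

For the lemmas we keep this notation and define the \emph{truncations}
$p_{n}\colon A\to A$ in $\KT$ by
\[
 p_{0}=\bot,\qquad p_{n+1}=a\circ\oF p_{n}\circ a^{-1}.
\]
These are the $t_{n}$ of the coalgebra $c=a^{-1}$, so they form an
increasing chain. Since $\oF$ is a functor, every arrow $f$ into $A$
satisfies
\begin{equation}\label{eq:shift}
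 p_{n+1}\circ a\circ\oF f=a\circ\oF(p_{n}\circ f).
\end{equation}

\begin{lem}\label{lem:exhaust}
$\bigsqcup_{m}p_{m}=\id_{A}$.
\end{lem}

\begin{proof}
Put $e_{n}=J\alpha_{n}$. From~\eqref{eq:alpha} and $JF=\oF J$ we get
$e_{n+1}=a\circ\oF e_{n}$. We show by induction on $n$ that
$p_{m}\circ e_{n}=e_{n}$ for all $m\geq n$. For $n=0$ both sides are the
empty function. For the step, if $m\geq n$ then by~\eqref{eq:shift}
\[
 p_{m+1}\circ e_{n+1}=a\circ\oF(p_{m}\circ e_{n})=a\circ\oF e_{n}=e_{n+1}.
\]
Hence $(\bigsqcup_{m}p_{m})\circ e_{n}=\bigsqcup_{m}(p_{m}\circ e_{n})=e_{n}$.
By~\eqref{eq:pure}, this says that the functions $\bigsqcup_{m}p_{m}$ and
$\id_{A}$ from $A$ to $TA$ agree on the image of each $\alpha_{n}$. These
images cover $A$.
\end{proof}

\begin{lem}\label{lem:greatest}
If $f\below\Phi(f)$, then $f\below t$.
\end{lem}

\begin{proof}
We show by induction that $p_{n}\circ f\below t_{n}$. For $n=0$ this is
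left-strictness. For the step, use in turn the assumption on $f$,
equation~\eqref{eq:shift} and the induction hypothesis:
\[
 p_{n+1}\circ f\below p_{n+1}\circ\Phi(f)=\Phi(p_{n}\circ f)
 \below\Phi(t_{n})=t_{n+1}.
\]
By Lemma~\ref{lem:exhaust},
$f=(\bigsqcup_{n}p_{n})\circ f=\bigsqcup_{n}(p_{n}\circ f)\below t$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The argument also
describes the unique morphism $\tr_{c}$ from $c$ to the final coalgebra.

\begin{cor}\label{cor:extremal}
We have $\tr_{c}=\bigsqcup_{n}\Phi^{n}(\bot)$. It is the greatest $f$ with
$f\below\Phi(f)$, and the least $f$ with $\Phi(f)\below f$.
\end{cor}

\begin{proof}
Only the last claim remains. If $\Phi(f)\below f$, then
$\Phi^{n}(\bot)\below\Phi^{n}(f)\below f$ for all $n$.
\end{proof}

\begin{rem}
Composition was required to preserve joins only in the form
$(\bigsqcup_{n}g_{n})\circ f=\bigsqcup_{n}(g_{n}\circ f)$; in the other
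argument monotonicity suffices. Moreover, with ``jointly epic'' in place of
``jointly surjective,'' the proof applies over any base category in which
the initial sequence has a colimit that $F$ preserves.
\end{rem}

\subsection{Related work: other proofs of the coincidence}
We know of three earlier routes to Theorem~\ref{thm:main} or to a variant
of it.
\begin{itemize}
 \item \emph{Limit-colimit coincidence.} The proof in~\cite{HJS} carries
  the initial sequence into $\KT$, shows that $0$ is final there, and shows
  that the connecting arrows are embeddings. It then applies the theorem of
  Smyth and Plotkin~\cite{SP}, identifies the resulting limit with that of
  the final sequence, checks that $\oF$ preserves it, and invokes the dual
  of~\cite{Adamek}. The textbook account~\cite[Section~5.3]{Jacobs} follows
  this route. Barr~\cite{Barr} had also studied the coincidence for
  order-preserving functors by comparing the initial and final sequences.

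 \item \emph{Local continuity.} Freyd's argument~\cite{Freyd}, reproduced
  in~\cite[Section~3.3.1]{HJS}, assumes that $\oF$ is locally continuous.
  Existence then comes from Kleene's theorem. Uniqueness uses the
  initiality of $J\alpha$ in $\KT$, which is proved separately.

 \item \emph{Directed joins.} Frank, Milius and Urbat~\cite{FMU} give the
  most compact proof for locally monotone liftings that we know, and recent
  work follows their presentation~\cite{JUGTF}. They combine an adjoint
  lifting theorem with a result of Ad\'amek, Milius and
  Moss~\cite[Proposition~5.6]{AMM}, which adapts Freyd's argument by means
  of Pataraia's theorem and its induction principle. They assume that all
  directed joins exist and are preserved by composition. In exchange $F$
  need only have an initial algebra. Their hypotheses and those of
  Theorem~\ref{thm:main} are therefore incomparable.
\end{itemize}

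Several of our ingredients come from this literature. The map $\Phi$ and
the chain $(p_{n})$ occur in Freyd's argument, which is our closest source.
The equation in Lemma~\ref{lem:exhaust} is the minimal invariance property
of domain theory~\cite{Freyd,Pitts} and corresponds to the
$\mathbf{O}$-colimit condition of~\cite{SP}; here it is checked directly.
The induction in Lemma~\ref{lem:greatest} is Freyd's uniqueness calculation
with an inequality in place of an equality. The extremal properties in
Corollary~\ref{cor:extremal} are known as well: Hasuo~\cite{Hasuo} uses
them, with finality already established, to prove simulations sound (see
also Fiore~\cite{Fiore}).

What we have not seen elsewhere is the reversal of this last dependency.
Implication~\eqref{eq:key} can be proved before any fixed point is known to
exist, and applying it to $\Phi(t)$ produces one. This step takes the place
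of the limit-colimit coincidence, of local continuity, and of Pataraia's
theorem.

\subsubsection{The hypotheses of the shorter proofs are not automatic}
In~\cite[Section~3.3.1]{HJS} no example is offered of a lifting that is
locally monotone without being locally continuous. Here is one, in which
directed joins are missing too. It plays no part in the proof.

\begin{exa}
Let $TX=\{\bot\}+\omega_{1}\times X$ and $\eta(x)=(0,x)$. Kleisli arrows are
partial functions that attach a countable ordinal, a cost, to each result.
They compose as partial functions, taking the maximum of the two costs.
Order $TX$ by making $\bot$ least and putting $(\beta,x)\below(\gamma,y)$
when $x=y$ and $\beta\leq\gamma$; order arrows pointwise. Countable suprema
exist in $\omega_{1}$, and $\max$ preserves nonempty suprema in each
argument, so hypothesis~(1) holds. But the homset $\KT(1,1)$ is a chain
without a greatest element, so it is not directed complete.

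Let $FX=\{\checkmark\}+X$, which satisfies~(3). Put $h(\beta)=0$ for finite
$\beta$ and $h(\beta)=\omega$ otherwise. Define $\oF f$ to send $\checkmark$
to $(0,\checkmark)$ and to act on $X$ as $f$ does, with each cost $\beta$
replaced by $h(\beta)$. Since $h$ is monotone and preserves $0$ and $\max$,
this is a locally monotone lifting, so~(2) holds. It is not locally
continuous: the arrows $1\to1$ of costs $0,1,2,\dots$ have a join of cost
$\omega$, whereas $\sup_{n}h(n)=0\neq h(\omega)$.

Thus Theorem~\ref{thm:main} applies to this ordered Kleisli category, while
the hypotheses of~\cite{Freyd} and of~\cite{FMU} both fail for it.
\end{exa}

\section{Conclusions and future work}
The finality theorem behind coalgebraic trace semantics follows from two
facts about truncations: they exhaust the initial algebra, and they send
each post-fixed point of the trace equation below its finite
approximations. Each fact is a single induction based on
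equation~\eqref{eq:shift}.

Preservation of $\omega$-colimits enters only through
Lemma~\ref{lem:exhaust} and the construction of $\alpha$. With directed
joins it can be weakened to the existence of an initial algebra~\cite{FMU}.
We have not settled whether the same is true with joins of $\omega$-chains
alone.

\end{document}
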